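\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amssymb,amsmath}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Switching Law and Guaranteed Output of the All-phononic Gap-Soliton Transistor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ladder of two anharmonic chains, biased just below its band-gap transmission threshold, is known from simulations to amplify a weak gate pulse. We prove this transistor action from the lattice equations, for driving close to the band edge. For a gate pulse of any shape, switching is decided by one parameter-free ordinary differential equation. Crossing the static threshold turns out to be neither necessary nor sufficient. A switching pulse sends into a distant drain an energy of at least $\sqrt3$ times that of the standing gap soliton, up to an arbitrarily small error, while a nonswitching pulse leaves only the evanescent tail there. The gain grows at least as the inverse of the bias margin, and the delay as its inverse fourth root.
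\end{abstract}

\maketitle

Geniet and Leon found in 2002 that a nonlinear chain driven at a forbidden frequency begins to transmit energy once the drive is strong enough \cite{GL}. This effect, called supratransmission, was traced to an instability of the evanescent wave \cite{Leon}. It has since been studied in waveguide arrays \cite{Kh}, Fermi-Pasta-Ulam (FPU) chains \cite{KLR} and many other media \cite{review}, and proposed as a principle of digital amplification \cite{KLC}. Malishava and Khomeriki built on it an all-phononic transistor \cite{MK}. One chain of an FPU ladder (the source) is driven just below threshold, a weak pulse on the other chain (the gate) lifts the total drive above it, and a gap soliton travels to the drain. Simulations of a cantilever version gave an amplitude gain of about 80 \cite{Mal}.

The theory behind these devices is essentially static. The threshold is the point at which two standing waves merge \cite{KLR}. Susanto proved this saddle-node scenario for a strongly detuned waveguide array and computed the eigenvalues near it \cite{Sus}, and a method of finding thresholds in multicomponent systems was given in Ref.~\cite{multi}. What happens after the standing wave is lost is taken from simulations, in recent work as well \cite{KS,Ahmad}. Inverse scattering results for harmonic boundary driving rely on an assumed long-time form of the unknown boundary derivative \cite{BIK,FL}. We know of no earlier criterion telling which gate pulses switch the transistor, and of no proof that a weak pulse produces a large output.

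In this letter we supply both. The results are stated and discussed here, and the proofs are given in the Supplemental Material (SM).

We take the ladder of Ref.~\cite{MK}. The displacements $\mathbf U_n=(u_n,w_n)$, $n\ge1$, obey
\begin{align}
\ddot{\mathbf U}_n={}&D(\mathbf U_{n+1}+\mathbf U_{n-1}-2\mathbf U_n)-kJ\mathbf U_n\nonumber\\
&+\mathbf N(\mathbf U_{n+1}-\mathbf U_n)+\mathbf N(\mathbf U_{n-1}-\mathbf U_n),\label{ladder}
\end{align}
where $D=\mathrm{diag}(1,k_1)$, $J(u,w)=(u-w,w-u)$ and $\mathbf N(u,w)=(u^3,k_3w^3)$. The constants $k,k_1,k_3>0$ are arbitrary. The end is driven as $\mathbf U_0=\re[(S,G)e^{i\Omega t}]$, with source amplitude $S$ and gate amplitude $G$.

The upper band edge $\Omega_0^2$ is the larger eigenvalue of $\Gamma=4D+kJ$. Let $\mathbf e=(e_1,e_2)$ be its unit eigenvector, with $e_1>0>e_2$. We put $d=e_1^2+k_1e_2^2$, $\nu=e_1^4+k_3e_2^4$ and
\begin{equation}
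\Omega^2=\Omega_0^2+d\epsilon^2,\quad A=\epsilon\sqrt{\frac d{6\nu}},\quad \tau=\frac{d\epsilon^2t}{2\Omega}.
\end{equation}
For small $\epsilon$ the motion is approximated by
\begin{equation}
\mathbf U_n=(-1)^n\re\left\{[Aq(\epsilon n,\tau)\mathbf e+z^n\mathbf h]e^{i\Omega t}\right\},\label{ansatz}
\end{equation}
where the envelope $q(x,\tau)$ solves the nonlinear Schr\"odinger (NLS) problem
\begin{gather}
iq_\tau+q_{xx}-q+2|q|^2q=0,\qquad x>0,\label{nls}\\
q(0,\tau)=b(\tau)\equiv\frac{e_1S+k_1e_2G}{dA}.\label{bc}
\end{gather}
The rest of the drive, $\mathbf h=(S,G)-Ab\,\mathbf e$, excites a boundary layer with a decay factor $0<z<1$ independent of $\epsilon$. In the SM we show that velocities and spring elongations differ from those of \eqref{ansatz} by $O(\epsilon^{3/2})$ in $\ell^2$ on any bounded interval of $\tau$.

We call the part $n\ge L/\epsilon$ of the ladder the drain. By the above estimate its energy $\mathcal E_L$ satisfies
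\begin{equation}
\frac{\mathcal E_L}{\mathcal E_s}=\frac12\int_L^\infty|q|^2dx+O(\epsilon),\qquad \mathcal E_s=\frac{\Omega^2A^2}{\epsilon}.\label{drain}
\end{equation}
The unit $\mathcal E_s$ is the leading-order energy of a whole standing gap soliton, $q=Q(x)\equiv\sech x$, at the driving frequency.

For constant $b=a\in[0,1]$ there is the evanescent state
\begin{equation}
q_a(x)=\frac{a}{\cosh x+\sqrt{1-a^2}\,\sinh x}.\label{qa}
\end{equation}
This family ends at the static threshold $a=1$ \cite{KLR}, which for a pinned gate means $S=S_{th}\equiv dA/e_1$. Starting from rest, we raise the source smoothly to a level just below $S_{th}$. For $\tau\ge0$ we apply
\begin{equation}
S=\sqrt{1-\delta}\,S_{th},\qquad G=\frac{\delta\,dA}{2k_1e_2}\,g(s),\label{drive}
\end{equation}
where $s=\delta^{1/4}\tau$. Thus $b=\sqrt{1-\delta}+\delta g/2$. The small number $\delta$ is the bias margin. The pulse $g$ is any smooth complex function supported in $0\le s\le\sigma$, and $g>0$ means a gate in counter phase.

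The pulse is to be tested on the equation
\begin{equation}
\frac{d^2Y}{ds^2}=2\left[Y^2-1+\re g(s)\right],\label{ode}
\end{equation}
with $Y(0)=-1$ and $Y_s(0)=0$. Here $\sqrt\delta\,Y$ is the position of the soliton center relative to the end of the ladder. After the pulse the quantity
\begin{equation}
H=\tfrac12Y_s^2+2Y-\tfrac23Y^3
\end{equation}
is conserved. There is a well at $Y=-1$, where $H=-4/3$, and a barrier at $Y=1$, where $H=4/3$. Three cases can occur: 1) $H(\sigma)<4/3$ and $Y(\sigma)<1$, and we call the pulse \emph{nonswitching}; 2) $Y\to+\infty$ at a finite $s=s_*$, and we call it \emph{switching}; 3) the borderline case $Y\to1$ as $s\to\infty$, which we leave aside.

\emph{Theorem 1.} Fix $g$, $L>0$ and $\eta>0$. For every sufficiently small $\delta$ and every $T$, the ladder \eqref{ladder} behaves as follows, provided the source is raised slowly enough and $\epsilon$ is then taken small enough. For a nonswitching pulse,
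\begin{equation}
\mathcal E_L\le(e^{-2L}+\eta)\,\mathcal E_s\label{off}
\end{equation}
for all $0\le\tau\le T$. For a switching pulse, \eqref{off} holds for $0\le s\le s_*-\eta$, and at some moment with $|s-s_*|<\eta$ one has
\begin{equation}
\mathcal E_L\ge(\sqrt3-\eta)\,\mathcal E_s.\label{on}
\end{equation}

The level \eqref{on} depends neither on the gate signal nor on the distance to the drain, so the amplification is digital. With both signals measured in soliton units, the amplitude gain is
\begin{equation}
\frac{(\mathcal E_L/\mathcal E_s)^{1/2}}{\max|G|/A}\ge\frac{2k_1|e_2|(\sqrt3-\eta)^{1/2}}{d\max|g|}\,\frac1\delta,
\end{equation}
which is unbounded as $\delta\to0$. The price is the delay $\tau\simeq s_*\delta^{-1/4}$. This exponent agrees with the fourth-root behavior of the eigenvalues in Ref.~\cite{Sus}.

Theorem 1 follows from a more detailed statement about the envelope. It involves the energy in the frame rotating with the drive,
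\begin{equation}
E[q]=\int\left(|q_x|^2+|q|^2-|q|^4\right)dx.
\end{equation}

\emph{Theorem 2.} Let $q$ solve \eqref{nls} and \eqref{bc} with the drive \eqref{drive}, and let $q=q_a$ with $a=\sqrt{1-\delta}$ for $\tau\le0$. Fix $g$, $L>0$, $\eta>0$ and $m\ge4$, and let $\delta$ be small enough. For a nonswitching pulse, $\|q-Q\|_{H^1}\le C\sqrt\delta$ at all times. For a switching pulse such a bound holds for $s\le s_*-\eta$, and at some moment with $|s-s_*|<\eta$ one of the following is true:

(a) $\int_L^\infty|q|^2dx=m$;

(b) $\|q-Q-W\|_{H^1}<\eta$, where $W$ is a smooth pulse with compact support in $x>L$, positive momentum, and $E[W]<0$.

Every such $W$ has $\max|W|>1$ and $\int|W|^2dx>2\sqrt3$, and its Zakharov-Shabat spectrum contains a soliton of amplitude greater than $\sqrt3$.

Since $m$ is arbitrary, either the device delivers as much energy as one wishes, or the driven end returns close to its initial state after emitting a soliton at least $\sqrt3$ times taller than the standing one.

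The mechanism is as follows. At threshold the end of the ladder exerts the force $|q_x(0,\tau)|^2\ge0$ on the envelope, so momentum released by the gate is not taken back. If the output stays bounded, this force must die out on average, and that is possible only if $q$ returns to $Q$ near the end. The momentum then belongs to a detached pulse. A steady source does not change $E$, so the pulse has $E\simeq0$. Linear waves have $E>0$, while a soliton of amplitude $\lambda$ and velocity $2\kappa$ has $E=2\lambda(1+\kappa^2-\lambda^2/3)$. This is the origin of the number $\sqrt3$.

Next we apply the criterion to a rectangular pulse of height $\gamma>0$ and length $\sigma$. Cases 1) and 2) persist when its edges are slightly smoothed, so the theorems apply to the smoothed pulse. With $y=Y+1$, during the pulse one has
\begin{equation}
y_s^2=\tfrac43y(y^2-3y+3\gamma),\qquad H=-\tfrac43+2\gamma y.
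\end{equation}
If $\gamma\le3/4$, then $y\le3/2$ and $H<4/3$, so the pulse is nonswitching whatever its length. If $\gamma>3/4$, then $y$ increases, and $H$ reaches $4/3$ at $y=4/(3\gamma)<2$. The pulse is therefore nonswitching for $\sigma<\sigma_c$ and switching for $\sigma>\sigma_c$, where
\begin{equation}
\sigma_c(\gamma)=\frac{\sqrt3}2\int_0^{4/(3\gamma)}\frac{dy}{\sqrt{y(y^2-3y+3\gamma)}}.\label{sd}
\end{equation}
For large $\gamma$ this becomes the area rule $\gamma\sigma_c\to2/\sqrt3$.

The static rule of Ref.~\cite{MK}, that the total drive must exceed the threshold, reads $\gamma>1$ in these units. It fails in both directions. Long pulses with $3/4<\gamma<1$ switch the device although the drive never reaches the threshold, and pulses of any height fail when they are shorter than \eqref{sd}. The same factor $3/4$ is familiar from the buckling of suddenly loaded structures \cite{HB}.

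Shaped pulses can be weaker still. Since $H_s=2Y_s\re g$, take $g=\gamma$ while $Y$ moves forward and $g=0$ while it moves back. Each forward swing raises $H$ by $2\gamma$ times its length, and the swings never get shorter. Hence $Y$ escapes after finitely many swings. (If a swing tends to rest on the barrier, a slight increase of $\gamma$ completes it.) Switching pulses therefore exist whose height is an arbitrarily small fraction of the bias margin.

For the values $k=0.2$, $k_1=1.1$, $k_3=3.5$ and $\Omega=2.18$ of Ref.~\cite{MK} one finds $\epsilon\approx0.25$ and $S_{th}\approx0.19$. The simulations there used $S=0.202$ as a bias just below threshold. At that detuning the corrections in $\epsilon$ are thus noticeable, and our formulas serve only as estimates.

To conclude, the transistor obeys the dynamical switching law \eqref{ode} and has a guaranteed output level. The theorems concern the undamped semi-infinite ladder with prescribed end displacements. They are asymptotic, with $\epsilon$ taken small after $\delta$, so they do not give the largest gain attainable at a fixed detuning. We have not shown that exactly one soliton is emitted or that the constant $\sqrt3$ is attained. Theorem 2 uses only \eqref{nls} and \eqref{bc}, and so it also covers optical and magnonic devices with the same envelope problem.

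\clearpage
\onecolumngrid
\section{Supplemental Material}

We first prove Theorem 2 and then return to the lattice. A prime on a function of time means $d/d\tau$. The symbols $\|\cdot\|$, $\|\cdot\|_1$ and $\langle\cdot,\cdot\rangle$ denote the $L^2$ norm, the $H^1$ norm and the $L^2$ product on $x>0$, and $H^1_0$ consists of the $H^1$ functions vanishing at $x=0$. Constants $c,C>0$ may depend on $g,L,m,\eta$. In parts A--E they do not depend on $\delta$. From \eqref{drive},
\[
|b|^2=1-\delta+\delta\re g+O(\delta^2),\qquad \int|b'|\,d\tau\le C\delta,\qquad \max|b'|+\int|b''|\,d\tau\le C\delta^{5/4}.
\]

\medskip
\emph{A. Existence and balance laws.} Let $\ell=[b+c_1(\tau)x^2]e^{-x^2}$, with $c_1$ chosen so that $\ell$ satisfies \eqref{nls} at $x=0$. Then $v=q-\ell$ obeys $v_\tau=iv_{xx}+\mathcal F(\tau,v)$, where $\mathcal F$ is a smooth map from $\mathbb R\times H^1_0$ to $H^1_0$. The free evolution is unitary on $H^1_0$. The contraction principle therefore gives a unique solution, which depends smoothly on data and parameters and persists while $\|q\|_1$ is bounded.

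Our solutions are stationary in the past. A small time shift of $v$ thus solves the problem with shifted $\mathcal F$ and the same early data. Hence $v$ is smooth in $\tau$ with values in $H^1_0$, and by the equation it is smooth with values in every Sobolev space. This justifies the calculations below.

Put $\rho=|q|^2$, $j=\im(\bar qq_x)$ and $f=q_x(0,\tau)$. Equation \eqref{nls} gives
\begin{equation}
\rho_\tau=-2j_x,\qquad j_\tau=-\Pi_x,\qquad \Pi=2|q_x|^2-\rho^2-\tfrac12\rho_{xx}.\label{local}
\end{equation}
For $M=\int\rho\,dx$, $P=\int j\,dx$ and $E$ it follows that
\begin{equation}
M'=2\im(\bar bf),\qquad P'=\Pi|_{x=0}=|f|^2+|b|^4-|b|^2-\im(\bar bb'),\qquad E'=-2\re(\bar b'f).\label{balance}
\end{equation}
We combine these laws as Carroll and Bu did \cite{CB}. Let $K=\|q_x\|^2$, $\mu=1+M$ and $\Phi=\int_0^\tau|f|^2d\tau$. For $0\le\tau\le1/\delta$,
\begin{equation}
P=\Phi+O(\delta\tau),\qquad |E-E(0)|\le C\delta\,\Phi^{1/2}.\label{PPhi}
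\end{equation}
Also $|P|\le(MK)^{1/2}$ and $\max\rho\le2(MK)^{1/2}$. Thus $K=E-M+\int\rho^2\le C+C(MK)^{1/4}+2M^{3/2}K^{1/2}$, and therefore
\begin{equation}
K\le C\mu^3,\qquad \Phi\le C\mu^2,\qquad \int\rho^2dx=K+O(\mu).\label{apriori}
\end{equation}
The first law in \eqref{balance} now gives $|\mu(\tau)-\mu(\tau-\theta)|\le C\theta^{1/2}\mu(\tau)$ for $0\le\theta\le\tau$. So $\mu$ changes by at most a fixed factor on any unit time interval. For any smooth $b$ the same argument works on every bounded interval, with other constants. The solution is therefore global.

\medskip
\emph{B. Motion near the threshold.} This step resembles the reduction for degenerate standing waves in Ref.~\cite{CP}. Let
\[
\hat L_+=-\partial_x^2+1-6Q^2,\qquad \hat L_-=-\partial_x^2+1-2Q^2,\qquad \psi=-Q_x.
\]
Both $\psi$ and $xQ$ vanish at $x=0$, and
\begin{gather*}
\hat L_+\psi=0,\qquad \hat L_-(xQ)=2\psi,\qquad \hat L_+Q=-4Q^3,\qquad \hat L_-Q=0,\\
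\langle xQ,\psi\rangle=\tfrac12,\qquad \langle Q^3,\psi\rangle=\tfrac14,\qquad \langle Q,\psi^3\rangle=\tfrac1{12}.
\end{gather*}
On the whole line both operators have continuous spectrum $[1,\infty)$. The eigenvalues of $\hat L_+$ are $-3$ (even) and $0$ (odd), and the only eigenvalue of $\hat L_-$ is $0$ (even). Functions in $H^1_0$ correspond to odd functions. Hence on $H^1_0$ the form of $\hat L_-$ is coercive, and that of $\hat L_+$ is nonnegative and is coercive on functions orthogonal to $xQ$.

Write $q=bQ+\zeta$, where $\zeta=\alpha+i\beta\in H_0^1$, and define
\[
X=2\langle xQ,\alpha\rangle,\qquad V=4\langle\psi,\beta\rangle,\qquad r=\alpha-X\psi,\qquad \varkappa=\|r\|_1+\|\beta\|_1.
\]
Then $\langle xQ,r\rangle=0$. At $\tau=0$, formula \eqref{qa} gives $X=-\sqrt\delta+O(\delta)$, $V=0$, $\varkappa=O(\delta)$ and $E=\frac23(1-\delta^{3/2})$. For small $\|\zeta\|_1$, Eq.~\eqref{nls} reads
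\begin{align}
\alpha_\tau&=\hat L_-\beta+O(\delta^{5/4}+\delta|\zeta|+|\beta||\zeta|),\nonumber\\
\beta_\tau&=-\hat L_+\alpha+2(|b|^2-1)Q^3+6Q\alpha^2+O(\delta^{5/4}+\delta|\zeta|+\beta^2+|\zeta|^3).\label{ab}
\end{align}
Since $E[bQ]=\frac23-\frac23(|b|^2-1)^2$, the energy expands as
\[
E=\tfrac23+(1-|b|^2)X-\tfrac13X^3+\langle r,\hat L_+r\rangle+\langle\beta,\hat L_-\beta\rangle+O(\delta^2+\delta\varkappa+\|\zeta\|_1^2\varkappa+\|\zeta\|_1^4).
\]
By coercivity, for small $\|\zeta\|_1$,
\begin{equation}
E\ge\tfrac23+(1-|b|^2)X-\tfrac13X^3+c\varkappa^2-C(\delta^2+X^4).\label{coer}
\end{equation}
Multiplying \eqref{ab} by $Q$ and integrating by parts gives
\[
f=X+i\frac d{d\tau}\int Q\zeta\,dx+O(\delta+\varkappa+\|\zeta\|_1^2).
\]
We insert this in the last law of \eqref{balance} and integrate the second term by parts in time. With maxima taken over $[0,\tau]$,
\begin{equation}
E(\tau)=E(0)-2\int_0^\tau X\re b'\,d\tau+O\!\left(\delta\max(\delta+\varkappa+\|\zeta\|_1^2)+\delta^{5/4}\max\|\zeta\|_1\right).\label{work}
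\end{equation}

Let $Z(\tau)$ be the larger of $\sqrt\delta$ and $\max_{[0,\tau]}|X|$. Equations \eqref{coer} and \eqref{work} give $\max\varkappa^2\le C(Z^3+\delta\max\varkappa)$, so that
\begin{equation}
\varkappa\le CZ^{3/2},\qquad\|\zeta\|_1\le CZ.\label{small}
\end{equation}
By continuity, the assumed smallness of $\|\zeta\|_1$ persists as long as $Z\le2X_0$, where $X_0$ is a small constant independent of $\delta$. Now multiply the two equations \eqref{ab} by $2xQ$ and $4\psi$, respectively, and integrate. Together with $P=2\im(\bar b\int\psi\zeta\,dx)+\int(\alpha\beta_x-\beta\alpha_x)dx$, this yields
\begin{equation}
X'=V+O(Z^{5/2}),\qquad V'=2(X^2+|b|^2-1)+O(Z^{5/2}),\qquad P=\tfrac12V+O(Z^{5/2}).\label{XV}
\end{equation}
In the variables $\delta^{-1/2}X$, $\delta^{-3/4}V$ and $s$, this is \eqref{ode} with errors $O(\delta^{1/4})$ while $Z=O(\sqrt\delta)$. On any compact interval of $s$ on which $Y$ exists, Gronwall's inequality and continuity then give
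\begin{equation}
X=\delta^{1/2}[Y+O(\delta^{1/4})],\qquad V=\delta^{3/4}[Y_s+O(\delta^{1/4})],\qquad\|q-Q\|_1\le C\sqrt\delta.\label{track}
\end{equation}

\medskip
\emph{C. Trapping and escape.} Consider a nonswitching pulse. By \eqref{work}--\eqref{track}, the change of $E$ during the pulse is, up to $O(\delta^{7/4})$,
\[
-\delta^{3/2}\int_0^\sigma Y\re g_s\,ds=\delta^{3/2}\int_0^\sigma Y_s\re g\,ds=\tfrac12\delta^{3/2}[H(\sigma)-H(0)].
\]
Afterwards $E$ keeps the value $\frac23+\frac12\delta^{3/2}H(\sigma)+O(\delta^{7/4})$. The conditions $H(\sigma)<4/3$ and $Y(\sigma)<1$ imply $-2<Y(\sigma)<1$. Thus $X$ lies in $(-2\sqrt\delta,\sqrt\delta)$ when the pulse ends. At either endpoint of this interval \eqref{coer} would require $E\ge\frac23+\frac23\delta^{3/2}-C\delta^2$, which is false for small $\delta$. So $X$ never leaves the interval, and \eqref{small} proves the first claim of Theorem 2.

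For a switching pulse, \eqref{track} covers $s\le s_*-\eta$. As $s\to s_*$, Eq.~\eqref{ode} gives $Y_s>0$ and $Y_s^2/Y^3\to4/3$. Choose a moment near $s_*$ at which $Y$ takes a large value $Y_1$ exceeding all earlier values of $|Y|$. For small $\delta$, at that moment
\[
V>X^{3/2},\qquad X>\tfrac12Y_1\sqrt\delta,\qquad Z<2X.
\]
While these inequalities hold and $X\le X_0$, Eq.~\eqref{XV} gives $X'\ge\frac12X^{3/2}$, which preserves the last two. The first is preserved as well, because on the curve $V=X^{3/2}$
\[
(V-X^{3/2})'=X^2\left[\tfrac12+O(Y_1^{-2}+X_0^{1/2})\right]>0.
\]
Hence $X$ reaches $X_0$ within a further time $CY_1^{-1/2}\delta^{-1/4}$. Since $Y_1$ is arbitrarily large, this happens at $\tau_1=[s_*+o(1)]\delta^{-1/4}$. By \eqref{XV}, $P(\tau_1)\ge X_0^{3/2}/3$. As $\Phi$ is nondecreasing, \eqref{PPhi} gives
\begin{equation}
P(\tau)\ge p_0\equiv\tfrac14X_0^{3/2}\qquad\text{for}\quad\tau_1\le\tau\le\tau_2\equiv\tau_1+\delta^{-1/8}.\label{p0}
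\end{equation}
The released momentum $p_0$ does not depend on $\delta$.

\medskip
\emph{D. No accumulation at the driven end.} We show that
\begin{equation}
\int_L^\infty\rho\,dx\le m\ \text{ on }[0,T],\quad T\le1/\delta\qquad\Longrightarrow\qquad\|q\|_{H^2}\le C\ \text{ on }[0,T],\label{noacc}
\end{equation}
with $C$ independent of $T$. From \eqref{nls} and its time derivative,
\[
\partial_\tau|q_\tau|^2=-2\partial_x\im(\bar q_\tau q_{\tau x})+4\rho_\tau\im(\bar qq_\tau),\qquad 4\im(\bar qq_\tau)=\rho_{xx}-2\Pi-4\rho+6\rho^2.
\]
With \eqref{local} these give one of the higher NLS conservation laws in the form
\[
I=\int\left(|q_\tau|^2+\tfrac12\rho_x^2+2\rho^2-2\rho^3-2j^2\right)dx,\qquad I'=2\im(\bar b'f')-(\rho_\tau\rho_x+4j\Pi)|_{x=0}.
\]
At $x=0$ we have $|\rho_\tau\rho_x|\le C|b'||f|$ and $|j\Pi|\le C|f|(|f|^2+\delta)$. Let $F=\max_{[0,T]}|f|$ and $B=\|q_{xx}\|^2$. Integrating the term with $f'$ by parts in time, we obtain the first of the bounds
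\begin{equation}
|I|\le C+CF(1+\Phi),\qquad B\le C\left[|I|+\mu+(\mu K)^{1/2}(K+\mu)\right].\label{IB}
\end{equation}
The second follows from $q_{xx}=-iq_\tau+q-2\rho q$, from $\int(\rho^3+j^2)\le(\int\rho^2+K)\max\rho$, and from \eqref{apriori}.

Let $\mu_*$ and $B_*$ be the maxima of $\mu$ and $B$ on $[0,T]$. Since $|f|^2\le2(KB)^{1/2}$, Eqs.~\eqref{apriori} and \eqref{IB} give $B_*\le C(\mu_*^{11/4}B_*^{1/4}+\mu_*^5)$. Therefore
\begin{equation}
B_*\le C\mu_*^5,\qquad F\le C\mu_*^2,\label{BF}
\end{equation}
and it remains to bound $\mu_*$.

Let $\mu_*$ be attained at $T_0$. By part A we may assume that $T_0\ge2$ and that $\mu_*$ is large. We have
\[
\frac d{d\tau}\int\min(x,L)\,\rho\,dx=2\int_0^Lj\,dx,\qquad\Big|\int_L^\infty j\,dx\Big|\le(mK)^{1/2}\le C\mu_*^{3/2}.
\]
So the mean of $P$ over $[T_0-1,T_0]$ is at most $C\mu_*^{3/2}$. By \eqref{PPhi} and the monotonicity of $\Phi$, also $\Phi(T_0-1)\le C\mu_*^{3/2}$. On the interval $\mathcal J=[T_0-2,T_0-1]$, Eqs.~\eqref{IB} and \eqref{BF} thus give $|I|\le C\mu_*^{7/2}$.

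On $\mathcal J$ we also have $\mu\ge c\mu_*$ by part A, and $\int\rho^2\ge(M-m)^2/L$. Hence $K\ge c\mu_*^2$ by \eqref{apriori}, and \eqref{IB} becomes $B\le CK^{7/4}$. The half-line inequality $\|v_x\|^2\le2\|v\|\|v_{xx}\|$ \cite{HLP} and the bounds on $\rho$ and $f$ above now give, on $\mathcal J$,
\[
\int_L^\infty|q_x|^2dx\le2(mB)^{1/2}\le CK^{7/8},\qquad\int_L^\infty\rho^2dx\le CK^{3/4},\qquad|f|\le CK^{11/16}.
\]
Take a smooth $\varphi$ of bounded support with $\varphi=x^2$ on $[0,L]$. By \eqref{local}, the localized virial identity reads
\[
\frac{d^2}{d\tau^2}\int\varphi\rho\,dx=2\int\varphi_{xx}(2|q_x|^2-\rho^2)\,dx+2\rho_x|_{x=0}-\int\varphi_{xxxx}\,\rho\,dx=4K+O(K^{7/8})\ge c\mu_*^2.
\]
A function with such a second derivative on a unit interval varies there by at least $c\mu_*^2/8$. But $|\int\varphi\rho\,dx|\le C\mu_*$. Thus $\mu_*\le C$, which proves \eqref{noacc}.

\medskip
\emph{E. The emitted pulse.} Take any sequence $\delta\to0$ for which (a) fails throughout $[\tau_1,\tau_2]$. It suffices to show that (b) holds along a subsequence. Before $\tau_1$ we have $M<4$ by \eqref{small}, so \eqref{noacc} applies with $T=\tau_2$. Then $\Phi\le C$ by \eqref{apriori}, and $E=\frac23+o(1)$ by \eqref{PPhi}.

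Divide $[\tau_1,\tau_2]$ into $\lfloor\delta^{-1/16}\rfloor$ equal parts. Their length tends to infinity, and on one of them $\int|f|^2d\tau\to0$. Shift the time origin to the midpoint of that part. Since $q$ is bounded in $H^2$ and $q_\tau$ in $L^2$, a subsequence converges locally uniformly, together with $q_x$. The limit $q_\infty$ solves \eqref{nls} for all real $\tau$ and obeys the same bounds. At $x=0$ it satisfies both $q_\infty=1$ and $\partial_xq_\infty=0$.

We claim that $q_\infty=Q$. Extend $v=(q_\infty-Q)\sech\tau$ by zero to $x<0$. Then $v$, $v_x$, $v_{xx}$ and $v_\tau$ lie in $L^2(\mathbb R^2)$, and $|iv_\tau+v_{xx}|\le C|v|$. We use a Carleman estimate of the standard kind (cf.\ Ref.~\cite{EKPV}). For $\phi=\omega(x-R)^2$, with $\omega>0$ and $R>2$,
\[
e^\phi(i\partial_\tau+\partial_x^2)e^{-\phi}=\mathcal S+\mathcal A,\qquad\mathcal S=i\partial_\tau+\partial_x^2+\phi_x^2,\qquad\mathcal A=-2\phi_x\partial_x-\phi_{xx}.
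\]
Here $\mathcal S$ is symmetric and $\mathcal A$ is antisymmetric. By the ground state bound for the harmonic oscillator,
\[
[\mathcal S,\mathcal A]=8\omega\left[-\partial_x^2+4\omega^2(x-R)^2\right]\ge16\omega^2.
\]
Hence $\|e^\phi(i\partial_\tau+\partial_x^2)h\|\ge4\omega\|e^\phi h\|$ in $L^2(\mathbb R^2)$ for $h$ of bounded support in $x$. Apply this to $h=\chi(x)v$, where the smooth cutoff $\chi$ equals 1 for $x\le R$ and 0 for $x\ge R+1$. The derivatives of $\chi$ are supported where $e^\phi\le e^\omega$, so for large $\omega$
\[
(4\omega-C)\,e^{4\omega}\,\|v\|_{L^2(x<R-2)}\le Ce^\omega.
\]
Letting $\omega\to\infty$ and then $R\to\infty$ gives $v=0$, as claimed.

At the chosen midpoint, therefore, $W_0=q-Q$ is bounded in $H^1$ and tends to zero in $H^1$ on bounded intervals. Since $Q$ decays exponentially and $E[Q]=2/3$ on the half-line,
\[
E[W_0]=E[q]-E[Q]+o(1)=o(1),\qquad P[W_0]\ge p_0-o(1).
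\]
In particular $\|W_0\|_1^2\ge2P[W_0]\ge p_0$. For any small fixed $\theta>0$ it follows that, for small $\delta$,
\[
E[(1+\theta)W_0]=\left[(1+\theta)^2-(1+\theta)^4\right]\|W_0\|_1^2+o(1)\le-\theta p_0.
\]
Cutting this function off smoothly near $x\le L+1$ changes it by $o(1)$ in $H^1$. Approximating the result by a smooth compactly supported $W$ gives (b).

It remains to draw the consequences of $E[W]<0$. Clearly $\max|W|>1$. The sharp Gagliardo-Nirenberg inequality on the line, $\int|W|^4\le3^{-1/2}\|W_x\|\|W\|^3$ \cite{Nagy}, gives
\[
2\|W_x\|\|W\|\le\|W\|_1^2<\int|W|^4dx\le3^{-1/2}\|W_x\|\|W\|^3,
\]
so $\|W\|^2>2\sqrt3$. Finally, let the solitons in the spectrum of $W$ have amplitudes $\lambda_l$ and velocities $2\kappa_l$, counted with multiplicity. The trace formulas \cite{ZS} state that, with a radiation density $\mathcal R\ge0$,
\[
\int|W|^2dx=\sum_l2\lambda_l+\int\mathcal R\,d\kappa,\qquad\int(|W_x|^2-|W|^4)\,dx=\sum_l2\lambda_l\left(\kappa_l^2-\tfrac13\lambda_l^2\right)+\int\kappa^2\mathcal R\,d\kappa.
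\]
The sum of these two expressions is $E[W]<0$, so $\lambda_l^2>3(1+\kappa_l^2)$ for some $l$. Theorem 2 is proved.

\medskip
\emph{F. From the envelope to the ladder.} Let $S/\epsilon$ and $G/\epsilon$ be fixed smooth functions of $\tau$. Assume that they vanish, and that the ladder and $q$ are at rest, before some moment. We work on a bounded interval of $\tau$, with constants independent of $\epsilon$. The Gronwall argument is that of Refs.~\cite{KSM,GM}, and the driven end requires an additional correction.

The staggered displacements $\mathbf V_n=(-1)^n\mathbf U_n$ obey
\begin{gather}
\ddot{\mathbf V}_n+(\hat\Lambda\mathbf V)_n+\mathbf N(\mathbf V_n+\mathbf V_{n+1})+\mathbf N(\mathbf V_n+\mathbf V_{n-1})=0,\label{stag}\\
(\hat\Lambda\mathbf V)_n=\Gamma\mathbf V_n+D(\mathbf V_{n+1}+\mathbf V_{n-1}-2\mathbf V_n).\nonumber
\end{gather}
The matrix $D^{-1}(\Omega_0^2-\Gamma)$ is symmetric and nonnegative in the scalar product defined by $D$, and its kernel is spanned by $\mathbf e$. Definition \eqref{bc} is equivalent to $\mathbf e\cdot D\mathbf h=0$. So $\mathbf h$ lies in the eigenspace of the positive eigenvalue, which we write as $z+z^{-1}-2$ with $0<z<1$. Then $(\hat\Lambda-\Omega_0^2)z^n\mathbf h=0$, and \eqref{ansatz} satisfies the boundary condition exactly.

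Substituting \eqref{ansatz} in \eqref{stag} leaves a residual $\re(\mathbf R_1e^{i\Omega t}+\mathbf R_3e^{3i\Omega t})$, where $\mathbf R_3=O(\epsilon^{5/2})$ in $\ell^2$. The first harmonic $\mathbf R_1$ is the sum of three parts: a boundary layer term $O(\epsilon^3z^n)$, a remainder $O(\epsilon^{7/2})$ in $\ell^2$, and
\[
A\epsilon^2\left[d\,(iq_\tau-q)\,\mathbf e+q_{xx}D\mathbf e+\frac{2d}\nu|q|^2q\,\mathbf N(\mathbf e)\right].
\]
The last part is $O(\epsilon^{5/2})$ in $\ell^2$, and by \eqref{nls} it is orthogonal to $\mathbf e$ at every site. The same statements hold for the $\tau$ derivatives of $\mathbf R_1$ and $\mathbf R_3$.

For sequences with $\Xi_0=0$, summation by parts gives
\[
\|\Xi\|_*^2\equiv(\Xi,(\Omega^2-\hat\Lambda)\Xi)=d\epsilon^2\|\Xi\|_{\ell^2}^2+(\Xi,(\Omega_0^2-\Gamma)\Xi)+\sum_{n\ge0}|D^{1/2}(\Xi_{n+1}-\Xi_n)|^2.
\]
This norm controls $|\Xi_n|/\sqrt n$, $\epsilon\|\Xi\|_{\ell^2}$ and the $\ell^2$ norm of the component of $\Xi$ orthogonal to $\mathbf e$. These three bounds match the three parts of $\mathbf R_1$, so $|(\Xi,\mathbf R_1)|\le C\epsilon^{5/2}\|\Xi\|_*$. Define $\mathbf C_l=(l^2\Omega^2-\hat\Lambda)^{-1}\mathbf R_l$ for $l=1,3$, with zero boundary value. Then $\|\mathbf C_1\|_*\le C\epsilon^{5/2}$. Hence $\mathbf C_1=O(\epsilon^{3/2})$ and $\mathbf C_3=O(\epsilon^{5/2})$ in $\ell^2$, together with their $\tau$ derivatives.

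Adding $\re(\mathbf C_1e^{i\Omega t}+\mathbf C_3e^{3i\Omega t})$ to the approximation cancels the residual. The new terms contain either a slow time derivative or two further factors of size $\epsilon$, so they are $O(\epsilon^{7/2})$ in $\ell^2$.

Now let $\Xi$ be the difference between the exact solution and the corrected approximation, and put
\[
\mathcal N^2=\|\dot\Xi\|_{\ell^2}^2+(\Xi,\hat\Lambda\Xi)=\|\dot\Xi\|_{\ell^2}^2+\sum_{n\ge0}|D^{1/2}(\Xi_{n+1}+\Xi_n)|^2+k(\Xi,J\Xi).
\]
This quantity controls the errors of all velocities and spring elongations. The cubic forces depend only on the elongations, which are $O(\epsilon)$ at every site while $\mathcal N\le\epsilon$. Thus $\dot{\mathcal N}\le C\epsilon^2\mathcal N+C\epsilon^{7/2}$. Gronwall's inequality gives $\mathcal N\le C\epsilon^{3/2}$ for $t=O(\epsilon^{-2})$, which also maintains the condition $\mathcal N\le\epsilon$. This is the error bound stated after \eqref{bc}. For $n\ge L/\epsilon$ the kinetic and potential energies of \eqref{ansatz} add up, at leading order, to $\frac12\Omega^2A^2|q|^2$ per site, and \eqref{drain} follows.

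\medskip
\emph{G. Raising the source from rest.} Fix $\delta$. Before $\tau=0$ let $b=a(\tau)$ increase smoothly from $0$ to $\sqrt{1-\delta}$, with $\max|a'|+\int|a''|\,d\tau\le\theta$. Write $q=q_a+\zeta$ with $\zeta=\alpha+i\beta$, and let $\hat L^a_\pm$ denote $\hat L_\pm$ with $Q$ replaced by $q_a$. Since $q_a\le aQ$, on $H^1_0$ we have
\[
\hat L^a_\pm\ge a^2\hat L_++(1-a^2)(1-\partial_x^2)\ge\delta(1-\partial_x^2).
\]
Therefore $\Delta\equiv E[q]-E[q_a]\ge\frac12\delta\|\zeta\|_1^2$ for small $\|\zeta\|_1$. By \eqref{balance}, $\Delta'=-2a'\alpha_x|_{x=0}$.

The function $\partial_aq_a$ is annihilated by $\hat L_+^a$ and equals 1 at $x=0$. Multiplying $\beta_\tau=-\hat L^a_+\alpha+O(|\zeta|^2)$ by it and integrating gives $\alpha_x|_{x=0}=-\langle\partial_aq_a,\beta_\tau\rangle+O(\|\zeta\|_1^2)$. An integration by parts in time then yields
\[
\|\zeta(\tau)\|_1^2\le C\theta\max\|\zeta\|_1+C\int^\tau|a'|\,\|\zeta\|_1^2\,d\tau,
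\]
where the maximum is over earlier times. Since $\int|a'|\,d\tau\le1$, Gronwall's inequality and continuity give $\|\zeta\|_1\le C\theta$.

A slow ramp thus brings $q$ at $\tau=0$ arbitrarily close in $H^1$ to the initial state of Theorem 2. By part A the two solutions remain close on any prescribed bounded time interval. Theorem 1 now follows from Theorem 2 and \eqref{drain}. For \eqref{off} we use $\frac12\int_L^\infty Q^2dx\le e^{-2L}$. For \eqref{on} we take $m=4>2\sqrt3$ and apply Theorem 2 with a smaller $\eta$ and with $L$ increased until the tail of $Q$ is negligible.

\end{document}
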